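\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bV}{{\bf V}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bqz}{{\mathbb Q}^0_\lambda}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\vr}{\mathfrak{vr}_\lambda}
\newcommand{\rest}{{\restriction}}
\newcommand{\vare}{\varepsilon}
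\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\nx}{nx}
\DeclareMathOperator{\spl}{spl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Rng}{Rng}

\begin{document}

\title{How many generators does a very reasonable ultrafilter need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every regular uncountable $\lambda$ we determine the possible values of
$2^\lambda$ together with the least size of a generating system for a very
reasonable ultrafilter on $\lambda$. That size can be any cardinal
$\theta\leq 2^\lambda$ of cofinality above $\lambda$. It is also consistent,
with any admissible value of $2^\lambda$ above $\lambda^+$, that $\lambda$
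carries no very reasonable ultrafilter. No large cardinals are used. This
answers the questions left open by Ros{\l}anowski and Shelah in
\cite{RS}.
\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite{Sh} proposed the {\em very reasonable ultrafilters\/} as
counterparts of P--points on a regular uncountable cardinal $\lambda$. Such an
ultrafilter is generated by a $({<}\lambda^+)$--directed system of
$\lambda$--sequences of ultrafilters on bounded sets. Two aims of his
programme were to lift to $\lambda$ the consistency of ``some ultrafilter has
few generators'' and of ``there is no P--point''. Let $\vr$ be the least size
of a $({<}\lambda^+)$--directed system generating a very reasonable
ultrafilter on $\lambda$, and let $\vr=\infty$ if there is no such
ultrafilter.

The main theorem of Ros{\l}anowski and Shelah \cite[Cor. 3.4]{RS} says that for
a strongly inaccessible $\lambda$ one can force
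$\vr=\lambda^+<2^\lambda=\lambda^{++}$, with a {\em strongly reasonable\/}
witness. For the same cardinals they also found a model with
$2^\lambda=\lambda^{++}$ and no system of size $\lambda^+$
\cite[Cor. 4.5]{RS}. They asked \cite[Problem 4.6]{RS} whether there may be no
very reasonable, or at least no super reasonable, ultrafilter on some
$\lambda$, whether their second model has super reasonable ultrafilters, and
whether inaccessibility is needed for the two corollaries. The subject was
developed further in \cite{RS2}, but we know of no later progress on these
questions. We answer them, and we find all possible values of the pair
$(\vr,2^\lambda)$.

\begin{theorem}\label{main}
Assume $\bV=\bL$. Let $\lambda$ be a regular uncountable cardinal, let $\kappa$
be a cardinal, and let $\theta$ be a cardinal or $\infty$. The following are
equivalent.
\begin{enumerate}
\item[(A)] Some cofinality preserving forcing makes $2^\lambda=\kappa$ and
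$\vr=\theta$.
\item[(B)] $\cf(\kappa)>\lambda$, and either
$\lambda<\cf(\theta)\leq\theta\leq\kappa$, or $\theta=\infty$ and
$\kappa>\lambda^+$.
\end{enumerate}
The forcing can be chosen to add no sequences of ordinals of length
$<\lambda$ and, if $\theta\neq\infty$, to give a strongly reasonable witness.
If $\theta\neq\infty$ or $\lambda$ is inaccessible, then {\rm GCH} suffices in
place of $\bV=\bL$.
\end{theorem}

In particular, the existence of a very reasonable ultrafilter on $\omega_1$ is
independent of ZFC.

The first section contains the definitions, the proof of
(A)$\Rightarrow$(B), and a {\em splicing\/} property of very reasonable
ultrafilters. In the second section we force $\vr=\theta$
(Theorem \ref{small}). Iterating Mathias forcing to get a small ultrafilter
base is a classical idea. Non-linear versions of it, for $\omega$ and for
supercompact cardinals, appear in Benhamou, Cummings, Goldberg, Hayut and
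Poveda \cite{BCGHP}. Here the place of the large cardinal is taken by a
compactness property of a space of $\lambda$ many local ultrafilters. The use
of so small a set of local ultrafilters comes from \cite[Thm 2.14]{Sh} and
\cite[\S 2]{RS2}.

In the third section we build a relative of the product of Silver forcings
which is ${}^\lambda\lambda$--bounding even when $\lambda$ is a successor. Its
fusion follows Kanamori \cite{Ka}, and limit stages are passed by
condensation, as in Jensen's coding \cite{BJW}. The fourth section shows that
this forcing leaves no very reasonable ultrafilter on $\lambda$
(Theorem \ref{none}), and that there is none in the model of
\cite[Cor. 4.5]{RS} either (Theorem \ref{theirs}). Both proofs adapt the way
Chodounsk\'y and Guzm\'an \cite{CG} destroy P--points by changing digits of
Silver reals. The first is closest to the version of that argument given by
Chodounsk\'y, Guzm\'an and Verner \cite{CGV}.
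\medskip

\noindent{\bf Notation:}
\begin{enumerate}
\item $\lambda$ is always regular and uncountable. For a club
$C\subseteq\lambda$ and $\delta\in C$ let
$\nx_C(\delta)=\min(C\setminus(\delta+1))$. The intervals
$[\delta,\nx_C(\delta))$ are the {\em blocks\/} of $C$.
\item In forcing, $p\leq q$ means that $q$ is stronger. Names carry a dot. A
sequence is {\em short\/} if its length is below $\lambda$.
\item Results of \cite{RS} are numbered with its introduction as Section 0.
\end{enumerate}

\section{Local ultrafilters and splicing}
A {\em local ultrafilter\/} is a non-principal ultrafilter $d$ on $\lambda$
which contains a bounded set. The least $\beta$ with $[0,\beta)\in d$ is a
limit ordinal, denoted $\tp(d)$. Since $d$ is determined by its bounded
members, we identify it with the ultrafilter it generates in any extension
without new bounded subsets of $\lambda$. A set $P$ of local ultrafilters is
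{\em unbounded\/} if $\sup\{\tp(d):d\in P\}=\lambda$, and then we put
\[\fil(P)=\{A\subseteq\lambda:(\exists\vare<\lambda)(\forall d\in P)
(\tp(d)>\vare\Rightarrow A\in d)\}.\]

\begin{definition}[Shelah \cite{Sh}]
\begin{enumerate}
\item $\bqz$ consists of the pairs $r=(C^r,\langle d^r_\delta:\delta\in
C^r\rangle)$, where $C^r\subseteq\lambda$ is a club of limit ordinals and
$d^r_\delta$ is a local ultrafilter containing $[\delta,\nx_{C^r}(\delta))$.
We write $\pt(r)=\{d^r_\delta:\delta\in C^r\}$ and $\fil(r)=\fil(\pt(r))$. We
order $\bqz$ by $r\leq^0 r'$ if and only if $\fil(r)\subseteq\fil(r')$. For
$G^*\subseteq\bqz$ let $\fil(G^*)=\bigcup_{r\in G^*}\fil(r)$.
\item A uniform ultrafilter $D$ on $\lambda$ is {\em weakly reasonable\/} if
each $f\in{}^\lambda\lambda$ admits a club $C$ with
$\bigcup_{\delta\in C}[\delta,\delta+f(\delta))\notin D$. It is {\em very
reasonable\/} if moreover $D=\fil(G^*)$ for some $({<}\lambda^+)$--directed
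$G^*\subseteq\bqz$.
\end{enumerate}
\end{definition}

\begin{definition}[{\cite[Def. 1.12]{RS}}]
The game $\Game^\oplus(G^*)$ has $\lambda$ rounds. In round $\alpha$, INC picks
a set $I_\alpha$ with $0<|I_\alpha|<\lambda$, and COM covers it by a short
sequence $\langle u_{\alpha,i}:i<i_\alpha\rangle$ of non-empty finite subsets.
Then, for each $i<i_\alpha$ in turn, COM picks $r\in G^*$, INC picks an ordinal
below $\lambda$, and COM picks $d_{\alpha,i}=d^r_\beta$ with $\beta\in C^r$
above that ordinal and above $\alpha$. COM wins if there is $r\in G^*$ such
that for all $\langle j_\alpha:\alpha<\lambda\rangle\in\prod_\alpha I_\alpha$,
\[\fil(\{d_{\alpha,i}:\alpha<\lambda,\ i<i_\alpha,\ j_\alpha\in
u_{\alpha,i}\})\subseteq\fil(r).\]
A $({<}\lambda^+)$--directed $G^*$ is {\em strongly reasonable\/} if INC has no
winning strategy.
\end{definition}

A set is in the filter on the left exactly when it is in all the indicated
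$d_{\alpha,i}$ with $\alpha$ large enough. We may assume that each $I_\alpha$
is an ordinal. An ultrafilter generated by a strongly reasonable family is
very reasonable, and super reasonable families are strongly reasonable
\cite[Obs. 1.13, Prop. 1.14]{RS}.

\begin{proposition}\label{zfc}
\begin{enumerate}
\item If $\vr\neq\infty$, then $\vr\leq2^\lambda$ and $\cf(\vr)>\lambda$.
\item If $2^\lambda=\lambda^+$, then $\vr=\lambda^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $G^*$ be a witness of least size. Choose for each $A\in\fil(G^*)$ an
$r\in G^*$ with $A\in\fil(r)$, and close under upper bounds of sets of size
$\leq\lambda$. This gives a witness of size $\leq2^\lambda$. No $\fil(r)$ is
an ultrafilter, so $|G^*|>\lambda$. If $G^*$ is a union of $\leq\lambda$ sets,
then by directedness one of them is cofinal, hence a witness. So
$\cf(|G^*|)>\lambda$.

(2) Chains in $\bqz$ of size $\leq\lambda$ have upper bounds, and every $r$
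has an extension $r'$ with a given set or its complement in $\fil(r')$
\cite[Prop. 1.8(1), Obs. 1.6]{RS}. Given $r$ and $f$, take a club
$C\subseteq C^r$ such that each $[\delta+f(\delta),\nx_C(\delta))$ includes a
block of $C^r$. Keeping the ultrafilter of one such block for each
$\delta\in C$, we get $r'\geq^0r$ such that the complement of
$\bigcup_{\delta\in C}[\delta,\delta+f(\delta))$ is in $\fil(r')$. So a chain
of length $\lambda^+$ can deal with all sets and all functions.
\end{proof}

For a sequence $\bar A=\langle A_\delta:\delta<\lambda\rangle$ of subsets of
$\lambda$ and a club $E$, the {\em splice of $\bar A$ along $E$\/} is
\[\spl(\bar A,E)=\bigcup_{\delta\in E}\big(A_\delta\cap
[\delta,\nx_E(\delta))\big).\]

\begin{lemma}\label{splice}
If $D$ is very reasonable and $A_\delta\in D$ for $\delta<\lambda$, then there
is a club $C$ such that $\spl(\bar A,E)\in D$ for every club $E\subseteq C$.
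\end{lemma}

\begin{proof}
By directedness there is $r\in\bqz$ with
$\{A_\delta:\delta<\lambda\}\subseteq\fil(r)\subseteq D$. Choose
$f(\delta)\in C^r$ above $\delta$ so that $A_\delta\in d^r_\beta$ for all
$\beta\in C^r\setminus f(\delta)$. Take a club $C\subseteq C^r$ with
$W=\bigcup_{\delta\in C}[\delta,f(\delta))\notin D$, and let $E\subseteq C$ be
a club.

Suppose $\beta\in C^r\setminus\min(E)$, and put
$\delta=\max(E\cap(\beta+1))$. The block of $C^r$ starting at $\beta$ lies in
$[\delta,\nx_E(\delta))$. If $\beta<f(\delta)$, this block is included in $W$.
Otherwise $A_\delta\in d^r_\beta$, so $\spl(\bar A,E)\in d^r_\beta$. Hence
$W\cup\spl(\bar A,E)\in\fil(r)\subseteq D$, and $\spl(\bar A,E)\in D$.
\end{proof}

\section{Generating systems of any admissible size}
In this section $\lambda^{<\lambda}=\lambda$. A set $\cL$ of local ultrafilters
carries the topology generated by the clopen sets
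$\hat A=\{d\in\cL:A\in d\}$. Bounded sets $A$ already give a base, so closures
do not change in extensions without new short sequences. For unbounded
$P\subseteq\cL$ we have $\fil(\cl(P))=\fil(P)$, since ``$\tp(d)>\vare$ and
$A\notin d$'' defines an open set.

\begin{lemma}\label{compact}
There is an unbounded set $\cL$ of $\lambda$ local ultrafilters such that, in
every extension without new short sequences, any family of fewer than
$\lambda$ closed subsets of $\cL$ with the finite intersection property has
non-empty intersection.
\end{lemma}

\begin{proof}
For $\nu<\lambda$ fix an ultrafilter $e_\nu$ on $[\nu]^{<\omega}$ containing
$\{w:j\in w\}$ for each $j<\nu$. If $d_w$ is a local ultrafilter for
$w\in[\nu]^{<\omega}$, then so is $\{A:\{w:A\in d_w\}\in e_\nu\}$. Let $\cL$ be
an unbounded set of size $\lambda$ closed under these operations. Given closed
sets $X_j$ ($j<\nu$) with the finite intersection property, pick
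$d_w\in\bigcap_{j\in w}X_j$. The system of the $d_w$ is in the ground model,
and its limit along $e_\nu$ is in every $X_j$.
\end{proof}

Fix such an $\cL$. Call a family of closed subsets of $\cL$ {\em centered\/} if
all its finite intersections are unbounded. Since the sets
$\{d\in\cL:\tp(d)>\vare\}$ are closed, Lemma \ref{compact} shows that then all
its intersections of size $<\lambda$ are unbounded. A maximal centered family
contains $\hat A$ or $\cL\setminus\hat A$, for each $A\subseteq\lambda$.

\begin{theorem}\label{small}
Assume that $\lambda^{<\lambda}=\lambda<\cf(\theta)\leq\theta\leq2^\lambda$ and
that $([\theta]^{\leq\lambda},\subseteq)$ has cofinality $\theta$. There is a
$({<}\lambda)$--complete $\lambda^+$--cc forcing notion of size
$\leq2^\lambda$ which forces:
\begin{enumerate}
\item[(a)] some strongly reasonable family of size $\theta$ generates an
ultrafilter;
\item[(b)] if $H\subseteq\bqz$ and $|H|<\theta$, then $\fil(H)$ is not an
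ultrafilter.
\end{enumerate}
Thus it preserves cofinalities and the value of $2^\lambda$, and it forces
$\vr=\theta$.
\end{theorem}

\begin{proof}
We first choose sets $a_\xi\in[\xi]^{\leq\lambda}$ for $\xi<\theta$, cofinal in
$[\theta]^{\leq\lambda}$, such that $\zeta\in a_\xi$ implies
$a_\zeta\subseteq a_\xi$. To get them, assign distinct ordinals
$\xi(c)>\sup(c)$ below $\theta$ to the members $c$ of a cofinal family of size
$\theta$. Put $a_{\xi(c)}=c\cup\bigcup_{\zeta\in c}a_\zeta$ recursively, and
let the other $a_\xi$ be empty.

A {\em stem\/} is a short sequence $\langle d_i:i<i^*\rangle$ of members of
$\cL$ such that for each $i$,
\[\tp(d_i)>\gamma_i:=\sup(\{\omega\}\cup\{\tp(d_j):j<i\}).\]
Then $[\gamma_i,\gamma_{i+1})\in d_i$. So a $\lambda$--sequence whose proper
initial segments are stems determines a member of $\bqz$, with club
$\{\gamma_i:i<\lambda\}$.

We define recursively forcing notions $\bbP_\xi$ and $\bbP_\xi$--names
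$\dot\cU_\xi$ for centered families ($\xi\leq\theta$). A {\em standard name\/}
$\dot X$ for a subset of $\cL$ is given by maximal antichains $\cA(\dot X,d)$,
$d\in\cL$, each divided into conditions forcing $d\in\dot X$ and conditions
forcing $d\notin\dot X$. Its {\em support\/} is the union of the domains of all
these conditions. Standard names for subsets of $\lambda$ are defined in the
same way. Let $\cN_\xi$ be the set of standard $\bbP_\xi$--names for subsets of
$\cL$ with support included in $a_\xi$.

{\bf A condition} in $\bbP_\xi$ is a function $p$ with
$\Dom(p)\in[\xi]^{<\lambda}$ such that for each $\zeta\in\Dom(p)$:
\begin{itemize}
\item $p\rest\zeta\in\bbP_\zeta$ and $p(\zeta)=(s^p_\zeta,\cX^p_\zeta)$, where
$s^p_\zeta$ is a stem and $\cX^p_\zeta\in[\cN_\zeta]^{<\lambda}$;
\item $p\rest\zeta\Vdash\dot X\in\dot\cU_\zeta$ for all
$\dot X\in\cX^p_\zeta$.
\end{itemize}

{\bf The order:} $p\leq q$ if $\Dom(p)\subseteq\Dom(q)$ and for each
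$\zeta\in\Dom(p)$:
\begin{itemize}
\item $s^q_\zeta$ extends $s^p_\zeta$ and $\cX^p_\zeta\subseteq\cX^q_\zeta$;
\item $q\rest\zeta\Vdash d\in\dot X$ for every new term $d$ of $s^q_\zeta$ and
every $\dot X\in\cX^p_\zeta$.
\end{itemize}

The coordinatewise union of a short increasing sequence is an upper bound for
it. The coordinatewise union of two conditions with the same stems on their
common domain is also an upper bound. So $\bbP_\xi$ is
$({<}\lambda)$--complete and, by the $\Delta$--system lemma, $\lambda^+$--cc.
Inductively, $|\bbP_\xi|\leq2^\lambda$. Write $\bV_\xi$ for the extension by
$\bbP_\xi$. By completeness, $\bbP_{\xi+1}$ is dense in
$\bbP_\xi*\dot\bbM_\xi$. Here $\bbM_\xi$ consists of the pairs $(s,\cX)$ as
above such that the names in $\cX$ are interpreted by members of $\cU_\xi$.
Any $d$ lying in all these interpretations, with $\tp(d)$ large enough, may be
appended to $s$, and such $d$ exist. So $\bbM_\xi$ adds a sequence
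$\langle d^\xi_i:i<\lambda\rangle$, which determines some $r_\xi\in\bqz$.

It remains to choose the families $\cU_\xi$. Let $\cU_0=\{\cL\}$, and take
unions at limit stages. To define $\cU_{\xi+1}$, work first in $\bV_\xi$. We
code the move $r_\zeta$ of COM by the ordinal $\zeta$, so that all partial
plays belong to $\bV$. A {\em $b$--strategy\/} is a strategy of INC in
$\Game^\oplus(\{r_\zeta:\zeta\in b\})$. If $\cf(\xi)=\lambda$, let $\Sigma_\xi$
be the set of all $b$--strategies in $\bV_\xi$, for all clubs
$b\subseteq\xi$. Otherwise let $\Sigma_\xi=\emptyset$.

Say that a round with moves $I$, $u_i$, $d_i$ {\em captures\/} $d\in\cL$ if
\[d\in\cl\{d_i:j\in u_i\}\quad\mbox{for every }j\in I.\]
Let $\sigma\in\Sigma_\xi$, and let $\tau$ be a short sequence of complete
rounds played according to $\sigma$. Let $Y(\sigma,\tau)$ be the set of those
$d$ which are captured by some round continuing $\tau$ according to $\sigma$.
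Fix such a round for each $\sigma,\tau$ and $d\in Y(\sigma,\tau)$.

In $\bV_{\xi+1}$ define partial plays $\tau^\sigma_i$ for $i\leq\lambda$,
starting from the empty one and taking unions at limits. If
$d^\xi_i\in Y(\sigma,\tau^\sigma_i)$, then $\tau^\sigma_{i+1}$ is
$\tau^\sigma_i$ followed by the fixed round capturing $d^\xi_i$, and we put
$d^\xi_i$ into a set $P_\sigma$. Otherwise $\tau^\sigma_{i+1}=\tau^\sigma_i$.
Note that $\tau^\sigma_i$ is computed in $\bV_\xi$ from
$\langle d^\xi_j:j<i\rangle$. We let $\cU_{\xi+1}\in\bV_{\xi+1}$ be a maximal
centered family including
\[\cU_\xi\cup\{\cl(\pt(r_\xi))\}\cup\{\cl(P_\sigma):\sigma\in\Sigma_\xi\}.\]
The next claim, proved along with the recursion, shows that this is possible.

\begin{claim}\label{centered}
If $\cZ\subseteq\cU_\xi$ is finite, $n<\omega$ and $\sigma_k\in\Sigma_\xi$ for
$k<n$, then $\pt(r_\xi)\cap\bigcap\cZ\cap\bigcap_{k<n}P_{\sigma_k}$ is
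unbounded.
\end{claim}

\begin{proof}[Proof of the Claim]
Work in $\bV_\xi$. Take $(s,\cX)\in\bbM_\xi$ and an infinite $\vare<\lambda$
above the tops of the terms of $s$. Let $\cY$ consist of $\cZ$ and the
interpretations of the names in $\cX$. Let $\tau_k$ be the partial play
computed from $s$ for $\sigma_k$. It suffices to find
$d\in\bigcap\cY\cap\bigcap_{k<n}Y(\sigma_k,\tau_k)$ with $\tp(d)>\vare$, since
we may append it to $s$. For $n=0$ we know that there is one.

Let $n>0$, so $\cf(\xi)=\lambda$. Let $b$ be the intersection of the clubs of
$\xi$ associated with the $\sigma_k$, and put $I^k=\sigma_k(\tau_k)$. List as
$(u^0_i,\ldots,u^{n-1}_i,\cZ_i)$, $i<i^*<\lambda$, all tuples in which
$u^k_i\subseteq I^k$ is finite and non-empty and $\cZ_i\subseteq\cY$ is
finite. COM plays one more round in the $n$ games simultaneously, announcing
$\langle u^k_i:i<i^*\rangle$ in game $k$. At step $i$ she takes $\zeta\in b$
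with $\cZ_i\subseteq\cU_\zeta$ and plays $r_\zeta$ in all the games. By the
claim for $\zeta$, she can then choose one $d_i\in\pt(r_\zeta)\cap\bigcap\cZ_i$
which is a legal answer in all the games and has $\tp(d_i)>\vare$.

Consider the closed sets $\cl\{d_i:j\in u^k_i\}$ (for $k<n$, $j\in I^k$), the
members of $\cY$, and $\{d:\tp(d)>\vare\}$. Any finitely many of them contain a
common $d_i$. By Lemma \ref{compact} some $d$ lies in all of them, and it is as
required.
\end{proof}

We show that $\bbP_\theta$ works, with $G^*=\{r_\xi:\xi<\theta\}$.

\begin{claim}\label{diag}
In $\bV_\theta$, for every $\cY\in[\cU_\theta]^{\leq\lambda}$ there is
$\xi<\theta$ such that $\fil(X)\subseteq\fil(r_\xi)$ for all $X\in\cY$.
\end{claim}

\begin{proof}[Proof of the Claim]
For $X\in\cY$ choose a standard name $\dot X$ and $\zeta(X)<\theta$ with
$X\in\cU_{\zeta(X)}$. By the chain condition, some $a_\xi$ includes all the
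supports and contains all $\zeta(X)$. Then $\dot X\in\cN_\xi$ and
$X\in\cU_\xi$. By density, $d^\xi_i\in X$ for all large $i$.
\end{proof}

Applying this to the sets $\cl(\pt(r_\zeta))$, we see that $G^*$ is
$({<}\lambda^+)$--directed. As $\cf(\theta)>\lambda$, every
$A\subseteq\lambda$ lies in some $\bV_{\zeta+1}$. So $\hat A$ or
$\cL\setminus\hat A$ is in $\cU_\theta$, and Claim \ref{diag} shows that
$\fil(G^*)$ is an ultrafilter.

Let $\dot\sigma$ name a strategy $\sigma$ of INC in $\Game^\oplus(G^*)$,
extended by the value $0$ to illegal positions. There are only $\lambda$
possible positions whose indices $\zeta$ come from a given set of size
$\leq\lambda$. So in $\bV$ there is an increasing continuous sequence
$\langle\xi_\alpha:\alpha\leq\lambda\rangle$ below $\theta$ such that the
values of $\dot\sigma$ at positions with indices in
$\{\xi_\beta:\beta\leq\alpha\}$ are decided by maximal antichains included in
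$\bbP_{\xi_{\alpha+1}}$. Put $\xi=\xi_\lambda$ and
$b=\{\xi_\alpha:\alpha<\lambda\}$. Then $\sigma$ restricts to a $b$--strategy
$\sigma'\in\Sigma_\xi$.

By Claim \ref{centered}, $\tau^{\sigma'}_\lambda$ is a play of length
$\lambda$ according to $\sigma$. Its round $\alpha$ captures the $\alpha$th
member of $P_{\sigma'}$. Hence for every choice of $j_\alpha\in I_\alpha$,
\[\fil(\{d_{\alpha,i}:j_\alpha\in u_{\alpha,i}\})\subseteq\fil(P_{\sigma'})
=\fil(\cl(P_{\sigma'})).\]
By Claim \ref{diag} the last filter is included in $\fil(r)$ for some
$r\in G^*$. So COM wins this play, and $G^*$ is strongly reasonable.

It remains to prove (b), which also gives $|G^*|=\theta$. Call
$a\subseteq\theta$ {\em closed\/} if $a\in\bV$ and $a_\zeta\subseteq a$ for all
$\zeta\in a$.

\begin{claim}\label{local}
Let $a$ be closed. If $p,t_0,t_1\in\bbP_\theta$ have a common upper bound and
$\Dom(t_0)\cup\Dom(t_1)\subseteq a$, then they have one which agrees with $p$
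outside $a$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $G$ be generic with $p,t_0,t_1\in G$. Let $T\subseteq G$ be the least set
containing these three conditions and such that
\begin{quote}
if $t,t'\in T$, $\zeta\in a\cap\Dom(t)\cap\Dom(t')$, $\dot X\in\cX^t_\zeta$ and
$d$ is a term of $s^{t'}_\zeta$, then the member of $G\cap\cA(\dot X,d)$ is in
$T$.
\end{quote}
Then $|T|<\lambda$, so $T\in\bV$. All members of $T$ other than $p$ have
domains included in $a$. Let $q$ be the coordinatewise union of $T$. We show
by induction on $\zeta\leq\theta$ that $q\rest\zeta$ is a condition above all
$t\rest\zeta$, $t\in T$.

Only the step past some $\zeta\in a$ needs an argument. Let $t\in T$ and
$\dot X\in\cX^t_\zeta$. Since $q\rest\zeta\geq t\rest\zeta$, it forces
$\dot X\in\dot\cU_\zeta$. If $d$ is a term of $s^q_\zeta$ beyond $s^t_\zeta$,
then $d\in\dot X^G$, because $T\subseteq G$. So the member of
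$G\cap\cA(\dot X,d)$ forces $d\in\dot X$. It belongs to $T\cap\bbP_\zeta$, so
$q\rest\zeta$ forces this too.
\end{proof}

Let $H\subseteq\bqz$, $|H|<\theta$. By the chain condition there is a closed
$a$ with $|a|<\theta$ such that each $C^r$, $r\in H$, is the interpretation of
a standard name for a club with support included in $a$. Fix
$\xi\in\theta\setminus a$, and let $\langle\gamma_i:i<\lambda\rangle$ enumerate
$C^{r_\xi}$.

Let $\dot C$ be such a name, and let $p$ be a condition whose stem at $\xi$ has
length $i$. Thus $p$ decides $\gamma_i$. Choose $\beta_1>\beta_0>\gamma_i$ and
$t_k\in\cA(\dot C,\beta_k)$ forcing $\beta_k\in\dot C$, so that $p,t_0,t_1$
have a common upper bound. By Claim \ref{local} they have one whose stem at
$\xi$ still has length $i$. Extend it by appending some $d$ with
$\tp(d)>\beta_1$ to that stem. The resulting condition forces that
$[\gamma_i,\gamma_{i+1})$ includes a block of $\dot C$. By density this happens
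for unboundedly many even $i$ and for unboundedly many odd $i$. So neither
$\bigcup\{[\gamma_i,\gamma_{i+1}):i\mbox{ even}\}$ nor its complement is in
$\fil(H)$.
\end{proof}

\section{A thin Silver forcing}
Throughout this section we assume
\begin{enumerate}
\item[$(\circledast)$] $2^\lambda=\lambda^+$ and
$\kappa=\kappa^\lambda\geq\lambda^{++}$, and either $\lambda$ is strongly
inaccessible or $\bV=\bL$.
\end{enumerate}
If $\lambda$ is inaccessible, let $M_\delta=\cH((|\delta|+\aleph_0)^+)$ for
$\delta<\lambda$. Otherwise $\bV=\bL$ and $\lambda=\mu^+$. Then let
$M_\delta=L_\beta$ for the least $\beta>\max(\delta,\mu)$ such that
$L_\beta\models{\rm ZF}^-+|\delta|\leq\mu$. In both cases
$\bar M=\langle M_\delta:\delta<\lambda\rangle$ is a $\subseteq$--increasing
sequence of transitive models of ${\rm ZF}^-$ of size $<\lambda$, and
$\delta\in M_\delta$.

Let $\mathfrak H=(\cH(\chi),\in,<^*,\lambda,\kappa,\bar M)$, where $\chi$ is a
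large regular cardinal and $<^*$ is a well ordering, the canonical one if
$\bV=\bL$. A {\em $\gamma$--model\/} is an $N\prec\mathfrak H$ with
$N\cap\lambda=\gamma<\lambda$ and $|N|=|\gamma|$. Writing $\Sk$ for Skolem
hulls in $\mathfrak H$, we put
\[E(z)=\{\gamma<\lambda:\Sk(\gamma\cup\{z\})\cap\lambda=\gamma\}
\qquad(z\in\cH(\chi)).\]
This is a club, and for $\gamma\in E(z)$ the hull $\Sk(\gamma\cup\{z\})$ is a
$\gamma$--model.

\begin{lemma}\label{cond}
Let $N$ be a $\gamma$--model and $\pi:N\to\bar N$ its transitive collapse.
\begin{enumerate}
\item The structure $\bar N$ belongs to $M_\gamma$. In particular,
$R\cap(\gamma\times\gamma)\in M_\gamma$ whenever $R\in N$ and
$R\subseteq\lambda\times\lambda$.
\item If $z\in N$, then $E(z)\cap\gamma=\{\beta<\gamma:
\Sk^{\bar N}(\beta\cup\{\pi(z)\})\cap\gamma=\beta\}\in M_\gamma$.
\item $\gamma$ belongs to every club of $\lambda$ in $N$. If $e\in N$ is an
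injection with domain $\lambda$, then $N\cap\Rng(e)=e[\gamma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For inaccessible $\lambda$, (1) is clear. Otherwise $\bar N=L_\alpha$ for some
$\alpha$, by condensation. In $L_\alpha$ the ordinal $\gamma=\pi(\lambda)$ is a
cardinal above $\mu$, while $M_\gamma=L_\beta$ satisfies $|\gamma|\leq\mu$. So
$\alpha<\beta$. Parts (2) and (3) follow by elementarity, as $M_\gamma$
contains the satisfaction relation of $\bar N$.
\end{proof}

\begin{definition}\label{silver}
{\bf A condition} in $\bbS$ is a triple $p=(e^p,C^p,x^p)$ such that
\begin{itemize}
\item $e^p:\lambda\to\kappa$ is an injection, whose range we call $u^p$;
\item $C^p$ is a club of $\lambda$ and $0\notin C^p$;
\item $x^p\subseteq(u^p\times\lambda)\setminus F^p$, where
$F^p=\{(e^p(\alpha),\beta):\alpha<\beta\in C^p\}$.
\end{itemize}
The members of $F^p$ are the {\em free points\/} of $p$. For
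$y\subseteq\kappa\times\lambda$ and $\delta<\lambda$ let
\[\tr^p_\delta(y)=\{(\alpha,\beta):\alpha<\beta\leq\delta,\ \beta\in C^p,\
(e^p(\alpha),\beta)\in y\}.\]
We say that $y$ {\em obeys\/} $p$ if $y$ agrees with $x^p$ on
$(u^p\times\lambda)\setminus F^p$ and $\tr^p_\delta(y)\in M_\delta$ for all
$\delta<\lambda$.

{\bf The order:} $p\leq q$ if
\begin{enumerate}
\item[(a)] $u^p\subseteq u^q$ and $C^q\subseteq C^p$;
\item[(b)] for each $\delta\in C^q$ we have
$e^q[\delta]\cap u^p\subseteq e^p[\delta]$ and
\[R^{p,q}_\delta:=\{(\alpha,\alpha')\in\delta\times\delta:
e^p(\alpha)=e^q(\alpha')\}\in M_\delta;\]
\item[(c)] $x^q$ obeys $p$.
\end{enumerate}
We write $p\leq_\delta q$ if moreover $e^q\rest\delta=e^p\rest\delta$ and
$C^q\cap(\delta+1)=C^p\cap(\delta+1)$. Thus $\leq_0$ is $\leq$.
\end{definition}

For inaccessible $\lambda$ the demands involving $\bar M$ are vacuous. For a
successor $\lambda$ they leave fewer than $\lambda$ ways of filling in the free
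points below any level.

Clauses (a) and (b) imply
\begin{equation}\label{free}\tag{$*$}
F^q\cap(u^p\times\lambda)\subseteq F^p.
\end{equation}
By Lemma \ref{cond},
\begin{equation}\label{auto}\tag{$**$}
\mbox{clause (b) holds at $\delta$ if $e^p,e^q$ belong to one $\delta$--model.}
\end{equation}

Let us check transitivity. Suppose $p\leq q$ and $y$ obeys $q$. By
\eqref{free}, $y$ agrees with $x^p$ on $(u^p\times\lambda)\setminus F^p$. Also
$\tr^p_\delta(y)=\tr^p_\delta(x^q)\cup\tr^p_\delta(y\cap F^q)$. The last set is
empty or, with $\gamma=\max(C^q\cap(\delta+1))$, equal to
\[\{(\alpha,\beta):(\exists\alpha')\big((\alpha,\alpha')\in R^{p,q}_\gamma\
\&\ (\alpha',\beta)\in\tr^q_\gamma(y)\big)\}\in M_\gamma\subseteq M_\delta.\]
So $y$ obeys $p$. If now $q\leq r$ and $\delta\in C^r$, then
$e^r[\delta]\cap u^p\subseteq e^q[\delta]\cap u^p\subseteq e^p[\delta]$, and
$R^{p,r}_\delta$ is the composition of $R^{p,q}_\delta$ and $R^{q,r}_\delta$.
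Hence $p\leq r$.

For a club $C\subseteq C^p$, the triple $p[C]=(e^p,C,x^p)$ is a condition above
$p$. If $p\leq q$ then $x^p\subseteq x^q$. The generic object is
$g=\bigcup\{x^p:p\in G\}$, and $p$ forces that $\dot g$ agrees with $x^p$ on
$(u^p\times\lambda)\setminus F^p$. We write $(y)_i=\{\beta:(i,\beta)\in y\}$.
Each $(x^p)_i$ is non-stationary.

\begin{lemma}\label{glue}
\begin{enumerate}
\item Suppose that $y\in[\kappa\times\lambda]^{\leq\lambda}$ obeys $p_0$ and
$p_1$, and all $(y)_i$ are non-stationary. Then $p_0,p_1$ have an upper bound
$q$, and $u^q$ may include any given $v\in[\kappa]^{\leq\lambda}$.
\item In any $\lambda^{++}$--sequence of conditions, some $\lambda$ terms have
a common upper bound. In particular, $\bbS$ is $\lambda^{++}$--cc.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e$ enumerate $u^{p_0}\cup u^{p_1}\cup v\cup\{i:(y)_i\neq\emptyset\}$
in type $\lambda$, and let $q=(e,E(\langle p_0,p_1,y,e\rangle),y)$. Lemma
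\ref{cond}(3) gives $y\cap F^q=\emptyset$ and clause (a). Clause (b) holds by
\eqref{auto}.

(2) As $2^\lambda=\lambda^+$, we can select terms
$p_\zeta=(e_\zeta,C,x_\zeta)$, $\zeta<\lambda$, such that the sets
$u^{p_\zeta}$ form a $\Delta$--system with root $\Delta$, and neither
$e_\zeta^{-1}\rest\Delta$ nor $x_\zeta\cap(\Delta\times\lambda)$ depends on
$\zeta$. Then $x=\bigcup_\zeta x_\zeta$ obeys each $p_\zeta$. Let $e$ enumerate
$\bigcup_\zeta u^{p_\zeta}$, let $z=(e,\langle p_\zeta:\zeta<\lambda\rangle)$,
and put $q=(e,E(z),x)$.

Let $\delta\in E(z)$. For $\zeta<\delta$, clause (b) holds at $\delta$ by
\eqref{auto}. Suppose $\zeta\geq\delta$. Since
$e[\delta]=\bigcup_{\zeta'<\delta}e_{\zeta'}[\delta]$, we have
$e[\delta]\cap u^{p_\zeta}=e_\zeta[\delta]\cap\Delta$ and
\[R^{p_\zeta,q}_\delta=\{(\alpha,\alpha')\in\delta\times\delta:
e_0(\alpha)=e(\alpha')\in\Delta\}\in M_\delta.\]
Finally $x\cap F^q=\emptyset$ by \eqref{free}, so $q$ is a condition.
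\end{proof}

We make no claim that all short increasing sequences have upper bounds. The
next proof builds sequences which the models $M_\gamma$ can reconstruct, and
these do have bounds. Call $\cI\subseteq\bbS$ {\em $\delta$--dense\/} if it is
open and dense with respect to $\leq_\delta$.

\begin{lemma}\label{fusion}
\begin{enumerate}
\item An intersection of fewer than $\lambda$ many $\delta$--dense sets is
$\delta$--dense.
\item If $\cI_{\xi,\delta}$ is $\delta$--dense for all $\xi,\delta<\lambda$,
then every $p$ has an extension $q$ such that
$(\forall\xi)(\exists\delta)(q\in\cI_{\xi,\delta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together, and we index the sets by $0<\xi<\lambda$. In (1)
we list the given sets as $\cI_{\xi,\delta}$, filling up the list with $\bbS$.
Let $z$ be the system of these sets. Start with a given condition $p_0$, and
with $\delta_0=\delta$ in (1) and $\delta_0=0$ in (2). At stage
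$0<\xi<\lambda$ let
\begin{itemize}
\item $z_\xi=(z,\langle p_\zeta,\delta_\zeta:\zeta<\xi\rangle)$ and
$\vare_\xi=\sup_{\zeta<\xi}\delta_\zeta$;
\item $q_\xi$ be the $<^*$--first $q\in\cI_{\xi,\vare_\xi}$ such that
$p_\zeta\leq_{\delta_\zeta}q$ for all $\zeta<\xi$;
\item $p_\xi=q_\xi[C^{q_\xi}\cap((\vare_\xi+1)\cup E(z_\xi))]$;
\item $\delta_\xi=\vare_\xi$ in (1), and
$\delta_\xi=\min(C^{p_\xi}\setminus(\vare_\xi+1))$ in (2).
\end{itemize}
Let $\eta$ be a limit ordinal, with $\eta<\lambda$ in (1) and
$\eta\leq\lambda$ in (2), and suppose that the stages below $\eta$ have been
carried out. We shall find $q$ with $p_\zeta\leq_{\delta_\zeta}q$ for all
$\zeta<\eta$. This shows that the recursion never stops. It also proves the
lemma, since $q_\xi\leq_{\vare_\xi}q$ and so $q\in\cI_{\xi,\vare_\xi}$ for
$0<\xi<\eta$.

Write $p_\xi=(e_\xi,C_\xi,x_\xi)$. With $\xi$ ranging over $\eta$, put
\[\vare=\sup\delta_\xi,\quad C^*=\bigcap C_\xi,\quad x=\bigcup x_\xi,\quad
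u=\bigcup u^{p_\xi},\quad e^*=\bigcup e_\xi\rest\delta_\xi.\]

\begin{claim}\label{capture}
Let $\zeta<\eta$, and let $\gamma\in C^*$ be greater than every $\delta_\xi$,
$\xi<\eta$. Then $\tr^{p_\zeta}_\gamma(x)\in M_\gamma$. If $\gamma=\vare$, then
also $e^*[\gamma]\cap u^{p_\zeta}\subseteq e_\zeta[\gamma]$ and
$\{(\alpha,\alpha')\in\gamma\times\gamma:e_\zeta(\alpha)=e^*(\alpha')\}\in
M_\gamma$.
\end{claim}

\begin{proof}[Proof of the Claim]
For $0<\xi<\eta$ we have $\gamma\in E(z_\xi)$, and in particular $\xi<\gamma$.
So the hulls $\Sk(\gamma\cup\{z_\xi\})$ form a chain, whose union $N$ is a
$\gamma$--model containing all $p_\xi$, $\xi<\eta$. Let $\pi:N\to\bar N$ be its
collapse.

The sequence $\langle\pi(p_\xi),\delta_\xi:\xi<\eta\rangle$ can be computed by
recursion from $\bar N$ and $\pi(z_1)$. Indeed, its first $\xi$ terms determine
$\pi(z_\xi)$. A fixed formula defines $\pi(q_\xi)$ in $\bar N$ from
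$\pi(z_\xi)$. Lemma \ref{cond}(2) gives $E(z_\xi)\cap\gamma$, hence
$\pi(C_\xi)=C_\xi\cap\gamma$, and hence $\pi(p_\xi)$ and $\delta_\xi$. This
recursion has length $\eta\leq\gamma$ and is absolute for $M_\gamma$. So the
sequence belongs to $M_\gamma$.

For $\zeta\leq\xi<\eta$ we have
$e_\zeta[\gamma]\subseteq N\cap u^{p_\xi}=e_\xi[\gamma]$, so
$e_\zeta[\gamma]\times\{\gamma\}\subseteq F^{p_\xi}$. Thus $x$ is disjoint from
$e_\zeta[\gamma]\times\{\gamma\}$, and
\[\tr^{p_\zeta}_\gamma(x)=\Big\{(\alpha,\beta):\alpha<\beta\in\pi(C_\zeta),\
(\pi(e_\zeta)(\alpha),\beta)\in\bigcup_{\xi<\eta}\pi(x_\xi)\Big\}\in
M_\gamma.\]
If $\gamma=\vare$, then $e^*[\gamma]\subseteq N$ and
$\pi\circ e^*=\bigcup_\xi\pi(e_\xi)\rest\delta_\xi\in M_\gamma$. This gives the
remaining assertions.
\end{proof}

\begin{claim}\label{obeys}
$x$ obeys $p_\zeta$ for each $\zeta<\eta$.
\end{claim}

\begin{proof}[Proof of the Claim]
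Only the traces need attention. Fix $\delta<\lambda$. The ordinals
$\max((C_\xi\cup\{0\})\cap(\delta+1))$ do not increase with $\xi$, so they have
a constant value $\gamma$ from some $\xi\geq\zeta$ on.

Suppose first that $\gamma\leq\delta_{\xi'}$ for some $\xi'<\eta$. Increasing
$\xi$, we may assume $\gamma\leq\delta_\xi$. Then the free points of $p_\xi$ in
$\kappa\times(\delta+1)$ stay free in all later conditions. Hence $x$ agrees
with $x_\xi$ on $u^{p_\xi}\times(\delta+1)$, and
$\tr^{p_\zeta}_\delta(x)=\tr^{p_\zeta}_\delta(x_\xi)\in M_\delta$.

Otherwise Claim \ref{capture} applies to $\gamma$. As $p_\xi$ has no free
points in $\kappa\times(\gamma,\delta]$, we get
$\tr^{p_\zeta}_\delta(x)=\tr^{p_\zeta}_\gamma(x)\cup
\tr^{p_\zeta}_\delta(x_\xi)\in M_\delta$.
\end{proof}

If $\eta<\lambda$, extend $e^*$ to a bijection $e:\lambda\to u$ and put
$C=C^*\cap((\vare+1)\cup E(\langle z_\eta,e\rangle))$. If $\eta=\lambda$, put
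$e=e^*$ and $C=C^*$. In the latter case $C$ is a club, since it contains all
$\delta_\xi$ with $\xi>0$. Also $e$ is onto $u$: for $\zeta<\xi$ we have
$e_\zeta[\delta_\xi]\subseteq e_\xi[\delta_\xi]$, because
$\delta_\xi\in E(z_\xi)$ and $e_\zeta,e_\xi\in\Sk(\delta_\xi\cup\{z_\xi\})$.

Let $q=(e,C,x)$. We verify (b) for $p_\zeta$ and $q$ at $\delta\in C$. If
$\delta\leq\delta_\xi$ for some $\xi\geq\zeta$, it follows from
$p_\zeta\leq p_\xi$ and $e\rest\delta=e_\xi\rest\delta$. If $\delta>\vare$, use
\eqref{auto}. In the remaining case $\delta=\vare$ and Claim \ref{capture}
applies. Now \eqref{free} gives $x\cap F^q=\emptyset$, so $q\in\bbS$. By Claim
\ref{obeys}, $p_\zeta\leq_{\delta_\zeta}q$ for all $\zeta<\eta$.
\end{proof}

\begin{lemma}\label{bounding}
Let $\cI_\xi\subseteq\bbS$ be open dense for $\xi<\lambda$. Every condition has
an extension $q$ such that each $\cI_\xi$ has a subset of size $<\lambda$ which
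is predense above $q$.
\end{lemma}

\begin{proof}
Fix $\delta<\lambda$ for the moment. For $p\in\bbS$ put
$F^p_\delta=F^p\cap(\kappa\times(\delta+1))$ and
\[\pos(p,\delta)=\{t\subseteq F^p_\delta:x^p\cup t\mbox{ obeys }p\}.\]
Then $|\pos(p,\delta)|\leq|M_\delta|<\lambda$. For $t\in\pos(p,\delta)$ let
$p^t=(e^p,C^p\setminus(\delta+1),x^p\cup t)$, a condition above $p$. These
conditions are predense above $p$: if $r\geq p$ and $\min(C^r)>\delta$, then
$r\geq p^t$ for $t=x^r\cap F^p_\delta$. Moreover, if $p\leq_\delta q$, then
$\pos(p,\delta)=\pos(q,\delta)$ and $p^t\leq q^t$.

Given $r\geq p^t$, there is $q\geq_\delta p$ with $q^t\geq r$. To see this,
extend $e^p\rest\delta$ to a bijection $e:\lambda\to u^r$, put
$E=E(\langle p,r,e\rangle)\subseteq C^r$, and let
\[q=\big(e,\ (C^p\cap(\delta+1))\cup E,\ x^r\setminus t\big).\]
We have $F^q\subseteq F^p_\delta\cup F^r$ and $x^r\cap F^p_\delta=t$, so $q$ is
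a condition. The set $x^q$ obeys $p$, because
$\tr^p_\gamma(x^q)=\tr^p_\gamma(x^r)\setminus\tr^p_\gamma(t)$ for all $\gamma$.
By \eqref{auto}, $p\leq_\delta q$ and $r\leq(e,E,x^r)=q^t$.

So for each $\xi$ and $t$, the set of all $q$ such that
$t\notin\pos(q,\delta)$ or $q^t\in\cI_\xi$ is $\delta$--dense. Given $p$, apply
Lemma \ref{fusion}(1) to these sets for $t\in\pos(p,\delta)$. This shows that
\[\cI_{\xi,\delta}=\{q\in\bbS:(\forall t\in\pos(q,\delta))(q^t\in\cI_\xi)\}\]
is $\delta$--dense. Now use Lemma \ref{fusion}(2).
\end{proof}

\begin{proposition}\label{preserve}
$\bbS$ adds no short sequences of ordinals, preserves cofinalities and forces
$2^\lambda=\kappa$. Every club of $\lambda$ in the extension includes a ground
model club.
\end{proposition}

\begin{proof}
The first assertion is Lemma \ref{fusion}(1) for $\delta=0$. By Lemma
\ref{bounding}, for every $f:\lambda\to{\rm Ord}$ in the extension there is
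$\langle T_\xi:\xi<\lambda\rangle\in\bV$ with $f(\xi)\in T_\xi$ and
$|T_\xi|<\lambda$. This gives the assertion on clubs. Together with the
$\lambda^{++}$--cc it also gives the preservation of cofinalities.

By the same lemma, each subset of $\lambda$ in $\bV[G]$ has the form
$\{\xi:B_\xi\cap G\neq\emptyset\}$ for a ground model sequence of sets
$B_\xi\in[\bbS]^{<\lambda}$. As $|\bbS|^\lambda=\kappa$, we get
$2^\lambda\leq\kappa$. Finally, let $i\neq j$. Densely many $p$ have
$i,j\in u^p$. For such $p$ and large $\delta\in C^p$, the condition $p^t$ with
$t=\{(i,\delta)\}\in\pos(p,\delta)$ forces $(\dot g)_i\neq(\dot g)_j$.
\end{proof}

\section{None at all}
In this section we regard the bounded subsets of $\lambda$ as a vector space
over ${\mathbb F}_2$, with symmetric difference as addition.

\begin{theorem}\label{none}
Under $(\circledast)$, $\bbS$ forces that there is no very reasonable
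ultrafilter on $\lambda$.
\end{theorem}

\begin{proof}
Suppose that $p$ forces $\dot D$ to be one. For each $H\subseteq\lambda$ in
$\bV$ fix a maximal antichain $\cA_H$ deciding ``$H\in\dot D$''. Let $J$ be the
union of the sets $u^s$ for $s\in\bigcup_H\cA_H$. Then $|J|\leq\lambda^+$.

Fix a linear functional $\varphi$ with $\varphi(\{\beta\})=1$ for all
$\beta<\lambda$. For each $i\in\kappa\setminus J$ choose an extension of $p$
and $\ell<2$ such that the extension forces
$\{\alpha:\varphi((\dot g)_i\cap\alpha)=\ell\}\in\dot D$. By Lemma
\ref{glue}(2) there are $q\geq p$, distinct $i_\zeta\in\kappa\setminus J$ and
$\ell_\zeta<2$ (for $\zeta<\lambda$) such that $q$ forces
\[\dot A_\zeta:=\{\alpha<\lambda:\varphi((\dot g)_{i_\zeta}\cap\alpha)
=\ell_\zeta\}\in\dot D\quad\mbox{for all }\zeta<\lambda.\]
By \ref{glue}(1), \ref{splice} and \ref{preserve} we may strengthen $q$ so that
all $i_\zeta$ are in $u^q$ and, for some club $C\in\bV$,
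\[q\Vdash\mbox{``}\spl(\langle\dot A_\zeta:\zeta<\lambda\rangle,E)\in\dot D
\mbox{ for all clubs }E\subseteq C\mbox{''}.\]
Choose $\beta_\zeta>\zeta$ with $(i_\zeta,\beta_\zeta)\in F^q$. By weak
reasonability there are $r\geq q$ and a club $C'\subseteq C$ in $\bV$ such that
$r\Vdash\bigcup_{\delta\in C'}[\delta,\beta_\delta]\notin\dot D$.

Let $z=(q,r,C',\langle i_\zeta,\beta_\zeta:\zeta<\lambda\rangle)$ and
$E=E(z)$. By Lemma \ref{cond}(3), $E\subseteq C'\cap C^r$, and for
$\delta\in E$ we have $i_\delta\notin e^r[\delta]$. Also
$\beta_\delta<\nx_E(\delta)$. Put
\[w=\{(i_\delta,\beta_\delta):\delta\in E\},\qquad q_0=(e^r,E,x^r),\qquad
q_1=(e^r,E,x^r\mathbin{\triangle}w).\]
The two triples have the same free points. For $\delta\in E$, none of these
lies in $\{i_\delta\}\times\nx_E(\delta)$. In particular $w$ contains no free
point, so both triples are conditions. Clearly $q_0\geq r\geq q$.

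We claim that $q_1\geq q$. Clauses (a) and (b) are the same as for $q_0$. Since
$w\subseteq F^q$ and $x^r$ obeys $q$, it remains to show that
$\tr^q_\gamma(w)\in M_\gamma$ for all $\gamma$. If $\gamma<\min(E)$, this set
is empty. Otherwise let $\delta=\max(E\cap(\gamma+1))$, and let
$h(\zeta)=((e^q)^{-1}(i_\zeta),\beta_\zeta)$. Then $\tr^q_\gamma(w)$ consists
of $h[E\cap\delta]$ and at most one more pair of ordinals $\leq\gamma$. By
Lemma \ref{cond}, both $h\rest\delta$ and $E\cap\delta$ are in $M_\delta$. This
proves the claim.

For $k<2$ and $\delta\in E$, the condition $q_k$ forces that
$(\dot g)_{i_\delta}$ agrees with $(x^{q_k})_{i_\delta}$ below $\nx_E(\delta)$.
So it forces the splice along $E$ to equal a certain set $H_k\in\bV$. As
$q_k\geq q$, it forces $H_k\in\dot D$. Let
$Y=\bigcup_{\delta\in E}(\beta_\delta,\nx_E(\delta))$, so that
$r\Vdash Y\in\dot D$. The sets $(x^{q_0})_{i_\delta}$ and
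$(x^{q_1})_{i_\delta}$ differ exactly at $\beta_\delta$, and therefore
$H_0\cap H_1\cap Y=\emptyset$. For $H=H_0\cap Y$ we obtain
\[q_0\Vdash H\in\dot D\qquad\mbox{and}\qquad q_1\Vdash H\notin\dot D.\]

Take $s\in\cA_H$ and a condition $r'$ above $s$ and $q_0$. Then
$s\Vdash H\in\dot D$. The set $y=x^{r'}\mathbin{\triangle}w$ obeys $s$, because
no $i_\delta$ is in $J$. It obeys $q_1$, because $x^{r'}$ obeys $q_0$ and $w$
contains no free point of $q_0$. By Lemma \ref{glue}(1), $s$ and $q_1$ are
compatible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(A) implies (B) by K\"onig's theorem and Proposition \ref{zfc}. Assume (B). By
GCH, $\kappa^\lambda=\kappa$. If $\theta=\infty$, then $(\circledast)$ holds,
and we use Proposition \ref{preserve} and Theorem \ref{none}. Otherwise first
add $\kappa$ Cohen subsets of $\lambda$. Then $\lambda^{<\lambda}=\lambda$ and
$2^\lambda=\kappa$. The family $[\theta]^{\leq\lambda}$ of the ground model has
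size $\theta$ and remains cofinal, by the $\lambda^+$--cc. Now apply Theorem
\ref{small}.
\end{proof}

We turn to the model of \cite[Cor. 4.5]{RS}. There $\lambda$ is strongly
inaccessible, $2^\lambda=\lambda^+$ in $\bV$, and $\bbP_{\lambda^{++}}$ is the
$\lambda$--support iteration of the following forcing $\bbP^*$, which we write
with sets in place of $\pm1$--valued functions. A condition is a pair
$p=(x^p,C^p)$, where $x^p\subseteq\lambda$ and $C^p$ is a club. We have
$p\leq q$ if $C^q\subseteq C^p$ and $x^p\mathbin{\triangle}x^q$ is a union of
blocks of $C^p$. The generic set $\dot x$ is the union of the sets
$x^p\cap\min(C^p)$ for $p$ in the generic filter. Each $p$ forces that
$\dot x\mathbin{\triangle}x^p$ is a union of blocks of $C^p$.

We use the following facts from \cite[Thms 2.2, 2.13 and Prop. 4.3]{RS}.
\begin{enumerate}
\item[(i)] $\bbP_{\lambda^{++}}$ is $\lambda^{++}$--cc and adds no short
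sequences of ordinals. Each proper initial part of it forces
$2^\lambda=\lambda^+$.
\item[(ii)] Let $\mu_\delta=2^{|\delta|+\aleph_0}$. For every $f:\lambda\to\bV$
in the extension there is $\langle T_\delta:\delta<\lambda\rangle\in\bV$ with
$f(\delta)\in T_\delta$ and $|T_\delta|\leq\mu_\delta$.
\end{enumerate}
Fact (ii) holds because the iteration is nicely double {\bf a}--bounding over
$\bar\mu$: in the game of \cite[Def. 2.9]{RS}, let Antigeneric choose
$\xi_\delta=1$ and answer with conditions deciding $\dot f(\delta)$. By (ii),
$\lambda^+$ is preserved and every new club of $\lambda$ includes an old one.

\begin{theorem}\label{theirs}
In the model of \cite[Cor. 4.5]{RS} there is no very reasonable ultrafilter on
$\lambda$, and hence no super reasonable one.
\end{theorem}

\begin{proof}
Suppose that $D\in\bV[G]$ is very reasonable. By (i), for each
$\zeta<\lambda^{++}$ we may fix $\lambda^+$ many $\bbP_\zeta$--names listing
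the subsets of $\lambda$ in $\bV[G_\zeta]$, together with maximal antichains
deciding their membership in $\dot D$. These antichains lie in some
$\bbP_{h(\zeta)}$, $h(\zeta)<\lambda^{++}$. Take $\xi<\lambda^{++}$ of
cofinality $\lambda^+$ closed under $h$, and put $\bW=\bV[G_\xi]$. A subset of
$\lambda$ in $\bW$ is decided by $\lambda$ members of $G_\xi$, whose domains
are jointly bounded in $\xi$. So it appears before stage $\xi$. Hence
$D_0=D\cap\bW$ belongs to $\bW$, where it is a weakly reasonable ultrafilter.
Let $x$ be the set added at stage $\xi$, which is $\bbP^*$--generic over $\bW$.

In $\bW$ choose disjoint stationary sets $S_i\subseteq\lambda\setminus\{0\}$
for $i<\lambda$. The intervals $[0,\beta)$, $0<\beta<\lambda$, are linearly
independent. So there are linear functionals $\varphi_i$ such that
$\varphi_i([0,\beta))=1$ if and only if $\beta\in S_i$. For
$y\subseteq\lambda$ and $\delta\leq\alpha<\lambda$ let
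\[y_{\delta,\alpha}=\{\beta\in[\delta,\alpha):\mbox{exactly one of the
statements }\beta\in y,\ \delta\in y\mbox{ holds}\}.\]
This set is unchanged if $y$ is replaced by its complement on an interval
including $[\delta,\alpha)$. In $\bV[G]$ put
\[t_\delta=\big\{i<(2^{\mu_\delta})^+:\{\alpha\geq\delta:
\varphi_i(x_{\delta,\alpha})=1\}\in D\big\}.\]
Each $t_\delta$ is bounded in $\lambda$, so it is in $\bV$. Take
$T_\delta\ni t_\delta$ as in (ii). By counting, we can choose in $\bV$ distinct
$i_\delta,j_\delta<(2^{\mu_\delta})^+$ which belong to the same members of
$T_\delta$. Let
\[\psi_\delta=\varphi_{i_\delta}+\varphi_{j_\delta},\qquad
A_\delta(y)=\{\alpha\geq\delta:\psi_\delta(y_{\delta,\alpha})=0\},\qquad
\bar A(y)=\langle A_\delta(y):\delta<\lambda\rangle.\]
Then $A_\delta(x)\in D$ for all $\delta$. By Lemma \ref{splice} there are a
club $C\in\bV$ and a condition $p\in(\bbP^*)^\bW$ which forces over $\bW$ that
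\begin{quote}
for every club $E\subseteq C$, the set $\spl(\bar A(\dot x),E)$ meets all
members of $D_0$.
\end{quote}

Work in $\bW$. For each $\delta$ choose $\beta_\delta<\gamma_\delta$ in $C^p$
above $\delta$, with $\beta_\delta\in S_{i_\delta}$ and
$\gamma_\delta\notin S_{i_\delta}\cup S_{j_\delta}$. Then
$\psi_\delta([\beta_\delta,\gamma_\delta))=1$. Since $D_0$ is weakly
reasonable, there is a club $E\subseteq C\cap C^p$ such that
$\gamma_\delta<\nx_E(\delta)$ for $\delta\in E$ and
$Y=\bigcup_{\delta\in E}[\gamma_\delta,\nx_E(\delta))\in D_0$. Put
\[y^0=x^p,\qquad y^1=x^p\mathbin{\triangle}\bigcup_{\delta\in E}
[\beta_\delta,\gamma_\delta),\qquad H_k=\spl(\bar A(y^k),E)\quad(k<2).\]
Each $(y^k,E)$ is a condition above $p$, and it forces
$\spl(\bar A(\dot x),E)=H_k$. So $H_k$ meets all members of $D_0$, that is,
$H_k\in D_0$. But for $\delta\in E$ and
$\alpha\in[\gamma_\delta,\nx_E(\delta))$ we have
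$y^1_{\delta,\alpha}=y^0_{\delta,\alpha}\mathbin{\triangle}
[\beta_\delta,\gamma_\delta)$. Hence $H_0\cap H_1\cap Y=\emptyset$, a
contradiction.
\end{proof}

Our models treat one $\lambda$ at a time, and we have shown the small systems
to be strongly reasonable, but not super reasonable. The following questions
remain.

\begin{problem}
\begin{enumerate}
\item Is it consistent that no regular uncountable cardinal carries a very
reasonable ultrafilter?
\item Can a super reasonable family of size $<2^\lambda$ generate an
ultrafilter?
\end{enumerate}
\end{problem}

\end{document}
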